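\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{\mathbb Z}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\EE{\mathcal E_\infty}
\def\TT{\mathcal T}
\def\a{\alpha}
\def\e{\varepsilon}

\begin{document}

\title{Sparse reinforced $k$-out percolation for every exponent $\a>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the reinforced $k$-out model of Amir, Heydenreich and Hirsch, each vertex repeatedly reinforces $k$ incident edges, favoring large weights through an exponent $\a$. The model was proposed as a mechanism that turns a homogeneous graph into a network that is sparse and yet percolates. We prove that it does so throughout the strong reinforcement regime. There is an absolute constant $k_0$ such that, for every $\a>1$ and $k\ge k_0$, the infinitely reinforced edges percolate on lattices of sufficiently large degree, while their mean degree stays bounded. This covers both $\Z^d$ in high dimensions and the spread-out lattice in the plane. On the latter we also prove percolation for $k=2$, when $\a$ is large or infinite.
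\end{abstract}
\maketitle

\section{Introduction}

One picture of neural development starts from a very large supply of potential synapses and lets use decide which of them are kept. In mathematical terms, one is given a graph of large degree with equal edge weights, and a local rule that strengthens the edges it has used. The rule should discard almost all edges and still leave an infinite connected network. These demands compete, because the feedback that removes edges also tends to trap activity in small components.

Amir, Heydenreich and Hirsch \cite{AHH} proposed the \emph{reinforced $k$-out model} to meet both demands. In each round, every vertex adds one unit of weight to $k$ of its edges, drawn with probability proportional to the $\a$-th power of the product of their weights. They conjectured that on the square lattice with $k=2$ the infinitely reinforced edges percolate, for $\a=\infty$ and for all large $\a$. For $\a=\infty$ they proved that, after sprinkling, these edges percolate in either the usual or a dual sense. They also gave finite-size criteria and tested them by simulation.

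Our main results, Theorems \ref{thm:perc} and \ref{thm:sparse}, show that the model produces a sparse percolating network for \emph{every} $\a>1$. They require no sprinkling, no modified connectivity and no numerical input. The range of exponents is optimal, since no edge is discarded when $\a\le1$. The degree of the lattice must be large and $k$ must exceed an absolute constant. Theorem \ref{thm:two} reaches $k=2$, and proves the statements of both conjectures for the planar lattice of large range. We do not settle the conjectures on the nearest-neighbor square lattice.

Two lines of research form the background of these results.
\bigskip

\noindent{\bf Graph-based reinforcement.}
Urns that compete on a graph go back to \cite{BBCL} and, with weights on the edges, to \cite{HHKR}. When one edge is reinforced at a time, all clusters on a graph of bounded degree are finite for large $\a$ \cite{HHK}. Infinite clusters have been obtained on a tree with specially chosen firing rates \cite{HHKtree} and on layered graphs with fitnesses \cite{HH}. For $\a<1$ all edges survive and the weights homogenize \cite{Qin}. The results for finite $\a$ in \cite{AHH,HHK} are perturbations of $\a=\infty$. In our setting $\a$ is fixed and the degree is large, so the early choices are almost uniform and no such perturbation is available. We use instead a version of Rubin's exponential embedding \cite{Davis}, adapted to interacting urns that draw $k$ distinct edges. For the use of this embedding in single urns, see \cite{Oli,Sch}.
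\bigskip

\noindent{\bf Percolation without FKG.}
The first round of the process is the independent $k$-out model of \cite{JKLT}. That model percolates for $k=2$ in every dimension, even in its directed version \cite{CHJK,LXZ}. The proofs depend on independence between vertices. Reinforcement destroys this independence and provides neither monotonicity nor positive correlation in its place. We therefore compare the surviving edges with an independent graph, and use a contour argument of Toom's type \cite{Toom,SST}, which tolerates adversarial errors in the comparison. For $k=2$ we follow the scheme of merging large components in blocks, as in \cite{BJR}, but the edges that merge them have to be found inside the process.
\bigskip

Section \ref{sec:mod} defines the model and states the results. Section \ref{sec:perc} deduces Theorems \ref{thm:perc} and \ref{thm:sparse} from a local description of the surviving edges, which is proved in Section \ref{sec:local}. Section \ref{sec:two} treats $k=2$.

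\section{Model and main results}\label{sec:mod}

By a \emph{lattice} we mean one of the following graphs on $\Z^d$, $d\ge2$:
\begin{itemize}
\item the nearest-neighbor lattice, of degree $D=2d$;
\item the lattice of range $L\ge1$, in which $u\sim v$ if $0<\|u-v\|_\infty\le L$, of degree $D=(2L+1)^d-1$.
\end{itemize}
We write $o$ for the origin and $E_v$ for the set of edges at $v$. Distances are graph distances.

All edges start with weight $W_e(0)=1$. In round $t+1$, the vertices independently select sets $\sigma_v\subseteq E_v$ of size $k$, with probability proportional to $\prod_{e\in\sigma_v}W_e(t)^\a$. Each weight then increases by the number of endpoints that selected the edge. For $\a=\infty$, a vertex selects $k$ edges of largest weight, with ties broken uniformly and independently. We call the edges of
$$\EE:=\{e\colon W_e(t)\to\infty\}$$
\emph{open}, and say that $\EE$ \emph{percolates} if it has an infinite component. The process is a factor of iid variables, so this event has probability $0$ or $1$. Every vertex has at least $k$ open edges.

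\subsection{The case of fixed $\a<\infty$}

If $\a\le1$, a given edge is selected in round $t$ with conditional probability at least $ct^{-\a}$, and so all edges are open. We therefore consider $\a>1$.

\begin{theorem}[Percolation for every $\a>1$]\label{thm:perc}
There is an absolute constant $k_0$ with the following property. For all $\a\in(1,\infty)$ and $k\ge k_0$ there is $D_0=D_0(\a,k)$ such that, on every lattice of degree $D\ge D_0$,
$$\P(\EE\text{ percolates})=1.$$
Moreover, $o$ lies in an infinite open cluster with probability at least $1-\exp(-k^{1/6})$.
\end{theorem}

The network in Theorem \ref{thm:perc} retains only a fraction of order $1/D$ of the edges. For large $k$ it is close to Bernoulli percolation.

\begin{theorem}[Sparsity]\label{thm:sparse}
There are constants $C(k)$ and $k_1(\e)$, independent of $\a$, such that the following holds for all $\a\in(1,\infty)$, $k\ge1$ and $\e>0$, on every lattice of degree $D\ge D_1(\a,k,\e)$.
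\begin{enumerate}
\item $\E|\EE\cap E_o|\le C(k)$.
\item If $k\ge k_1(\e)$, then $\EE$ can be coupled with a Bernoulli bond percolation $B$, whose parameter is asymptotic to $k/D$ as $D\to\infty$, so that $\E|(\EE\triangle B)\cap E_o|\le\e k$.
\end{enumerate}
\end{theorem}

The idea of the proofs is as follows. Each edge carries an explosive birth process, which is driven by the sum of two local times, one for each endpoint. An edge can survive only if its process gets close to explosion. The local times of nearby vertices stay synchronized until a short window, in which nearly every vertex acquires about $k$ such edges. After that they essentially stop. Since a vertex must keep at least $k$ edges, the later competition can remove only few of them, and we never need to determine its outcome.

\subsection{The cases $\a=\infty$ and $\a\gg1$}

If $\a$ may depend on the lattice, two choices per round suffice in the plane.

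\begin{theorem}[Planar percolation for $k=2$]\label{thm:two}
Let $d=2$ and $k\ge2$. There is $L_0(k)$ such that for every $L\ge L_0(k)$ there is $\a_0<\infty$ for which, on the lattice of range $L$,
$$\P(\EE\text{ percolates})=1\qquad\text{for all }\a\in[\a_0,\infty].$$
\end{theorem}

\section{Proofs of Theorems \ref{thm:perc} and \ref{thm:sparse}}\label{sec:perc}

Fix $\a\in(1,\infty)$, $k\ge1$ and $\e\in(0,1/20)$. We always take $D$ large in terms of these parameters, and $o(1)$ refers to $D\to\infty$, uniformly over the lattice. The phrase ``$k$ large'' means large in terms of $\e$ alone. In this section $c,C$ are positive absolute constants. Put
$$R:=\lceil\log D\rceil,\qquad b:=\lceil(\log\log D)^2\rceil,\qquad \delta:=\e/20,\qquad K:=\lceil8\log k\rceil+K_0,$$
where $K_0$ is a sufficiently large absolute integer.

The geometry enters only through two linear maps $\pi,\pi'$. On the lattice of range $L$, let $\pi(v)=v_1/L$ and $\pi'(v)=v_2$. On the nearest-neighbor lattice, let $\pi(v)=\sum_{i\le d/2}v_i-\sum_{i>d/2}v_i$ and $\pi'(v)=\sum_iv_i$. In both cases $\pi$ changes by at most $1$ along an edge. A neighbor $u$ of $v$ is a \emph{$\pm$-neighbor} if
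$$\pi'(u)>\pi'(v)\qquad\text{and}\qquad\pm(\pi(u)-\pi(v))\ge1/2.$$
Every vertex has at least $D/12$ neighbors of each sign.

We shall describe $\EE$ through iid real \emph{marks} $x_e$ on the edges, using the following notions.
\begin{itemize}
\item $B:=\{e\colon x_e\le\log k\}$, $G_+:=\{e\colon x_e\le K\}$ and $\nu_v(x):=|\{e\in E_v\colon x_e\le x\}|$.
\item A vertex $u$ is \emph{plain} if $\nu_u(-2)=0$. Let $q_v$ be the $k$-th smallest mark on an edge from $v$ to a plain neighbor, with $q_v=\infty$ if there are fewer than $k$ such edges. Put $\bar y_v:=3+\max(q_v,0)$.
\item An edge $uv$ is \emph{exceptional} if $K<x_{uv}\le\bar y_u+\bar y_v$.
\item A vertex $v$ is \emph{balanced} if $\nu_v(-k^{1/4})=0$, if $|\nu_v(x)-e^x|\le k^{2/3}$ for all $x\le\log(k/\delta)+1$, and if $B$ joins $v$ to at least $k/20$ neighbors of each sign.
\end{itemize}

\begin{proposition}[Local description]\label{pr:local}
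There is an integer $J=J(\e)\ge2$ such that the process can be coupled with iid marks and with a random set of \emph{defective} vertices in the following way.
\begin{enumerate}
\item Uniformly for $|x|\le3b$, we have $\P(x_e\le x)=(1+o(1))e^x/D$.
\item If the vertices of a finite set $U$ have mutual distances greater than $10$, they are all defective with probability at most $\exp(-R^6|U|)$.
\item A vertex $v$ that is not defective has at least $D/2$ plain neighbors and satisfies $\bar y_v\le b$. If there is no defective vertex within distance $2R$ of $v$, every open edge at $v$ lies in $G_+$ or is exceptional.
\item Call $v$ \emph{good} if there is no defective vertex within distance $2R$ of $v$, all vertices within $G_+$-distance $J$ of $v$ are balanced, and no edge at $v$ is exceptional. For $k$ large, every good vertex satisfies $|(\EE\triangle B)\cap E_v|\le\e k$.
\end{enumerate}
\end{proposition}

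The second ingredient uses only part (1) of the proposition.

\begin{lemma}[Joint bounds for the marks]\label{lem:joint}
Let $\TT$ be a finite set of edges with labels $j_e\in[K,\infty]$, and put $\Q:=\P(\,\cdot\mid x_e\le j_e\text{ for all }e\in\TT)$. Let $U$ be a finite set of vertices.
\begin{enumerate}
\item For any numbers $j_u\in[K,2b]$,
$$\Q\big(\text{every }u\in U\text{ has at least }D/2\text{ plain neighbors and }\bar y_u>j_u/2\big)\le\prod_{u\in U}\exp(-e^{j_u/4}).$$
\item If $k$ is large and each $u\in U$ meets at most $\sqrt k$ edges of $\TT$, then
$$\Q(\text{no }u\in U\text{ is balanced})\le\exp(-k^{1/5}|U|/2).$$
\end{enumerate}
\end{lemma}

We deduce the theorems first. The contour below is a variant of the Toom cycles of \cite{SST}.

\begin{proof}[Proof of Theorem \ref{thm:perc}]
The argument works for any $\e<1/20$ and $k$ large. Taking $\e=1/21$ makes $k_0$ absolute.

\emph{Step 1: a contour.} By Proposition \ref{pr:local}(4), every good vertex $v$ is joined by open edges of $B$ to a $+$-neighbor $v^+$ and a $-$-neighbor $v^-$. Suppose that the open cluster of $o$ is finite. Starting from a vertex $v$ of this cluster, iterate $v\mapsto v^\pm$ until a vertex is reached that is not good, and call it $\Phi^\pm(v)$. The iteration ends because $\pi'$ increases at each step.

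Choose a maximal set of defective vertices with mutual distances greater than $10$. To each vertex $v$ that is not good we assign a \emph{cause}, consisting of a vertex and a type, and a path from $v$ to that vertex. We use the first applicable rule.
\begin{enumerate}
\item If there is a defective vertex within distance $2R$, the cause is a member of the maximal set, reached by a path of length at most $3R$.
\item If there is an unbalanced vertex within $G_+$-distance $J$, it is the cause, reached by a path in $G_+$ of length at most $J$.
\item Otherwise $v$ has an exceptional edge $e$, and the cause is an endpoint $u$ of $e$ with $2\bar y_u\ge x_e$. The path is empty or consists of $e$. With $j_u:=\lceil2\bar y_u\rceil-1$, we have $x_e\le j_u+1$, $\bar y_u>j_u/2$ and $j_u\ge K$. Since $u$ is not defective, it has at least $D/2$ plain neighbors and $j_u\le2b$.
\end{enumerate}
Write $c^\pm(v)$ for the cause of $\Phi^\pm(v)$.

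A \emph{fork} is a pair $(u,u')$ equal to $(o,o)$, or to $(v^+,v^-)$ for a good vertex $v$ in the cluster. We regard it as an arrow from $c^-(u)$ to $c^+(u')$. It comes with the walk
$$c^-(u)\ \to\ \Phi^-(u)\ \Rightarrow\ u\ \to\ u'\ \Rightarrow\ \Phi^+(u')\ \to\ c^+(u'),$$
whose middle part is empty or passes through $v$ in two steps. Along the two parts marked $\Rightarrow$, each step increases $\pi$ by at least $1/2$.

For every $v$ in the cluster, a possibly empty sequence of arrows leads from $c^+(v)$ to $c^-(v)$. This is trivial if $v$ is not good. If $v$ is good, downward induction on $\pi'(v)$ gives
$$c^+(v)=c^+(v^+)\rightsquigarrow c^-(v^+)\to c^+(v^-)\rightsquigarrow c^-(v^-)=c^-(v),$$
where the middle arrow is the fork $(v^+,v^-)$.

Take a shortest such sequence for $v=o$ and close it with the fork $(o,o)$. This is a cycle of distinct causes. Let $n_i$ of them have type $i$, and put $n:=n_2+n_3$. The associated closed walk visits $o$, and at most $8Rn_1+4Jn$ of its steps lie outside the parts marked $\Rightarrow$. Since the total change of $\pi$ is zero, at most twice as many lie inside them. A spanning tree $\TT$ of the walk therefore contains $o$ and the vertices of these causes, and has
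$$m\le24Rn_1+12Jn$$
edges. All of them lie in $G_+$, except for at most $6Rn_1$ edges on paths of type 1 and at most two edges at each cause of type 3.

\emph{Step 2: a union bound.} There are at most $(eD)^m$ trees with $m$ edges that contain $o$.

Suppose first that $n\le R^3n_1$. Then $n_1\ge1$ and $m\le R^4n_1$. There are at most $\exp(CR^5n_1)$ choices for the tree and its causes of type 1. By Proposition \ref{pr:local}(2), this case has probability $o(1)$.

Suppose next that $n>R^3n_1$, so that $m\le13Jn$. Label an edge of $\TT$ by $K$ if it lies in $G_+$. Label each remaining edge by $\infty$ if it is on a path of type 1, and by $j_u+1$ if it belongs to a cause $u$ of type 3. Given the tree, there are at most $C^{m+1}$ ways to choose the causes of types 2 and 3 and the kinds of the labels. Fix such a choice, together with the values $j_u$. The marks respect the labels with probability at most
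$$(2e^K/D)^m\,D^{6n/R^2}\prod_ue^{2j_u+2}\le(2e^K/D)^m\,e^n\prod_ue^{2j_u+2},$$
where the products run over the causes of type 3. At most $2m/\sqrt k$ vertices have degree above $\sqrt k$ in $\TT$. By Lemma \ref{lem:joint} and the Cauchy--Schwarz inequality, the conditional probability that the causes of types 2 and 3 have their defining properties is at most
$$\exp\Big(-\tfrac14k^{1/5}\big(n_2-2m/\sqrt k\big)\Big)\prod_u\exp\big(-\tfrac12e^{j_u/4}\big).$$
For $k$ large we have $2m/\sqrt k\le n/2$ and $\sum_{j\ge K}\exp(2j+2-\frac12e^{j/4})\le\exp(-k^{1/5})$. Summing over all choices, the second case has probability at most
$$\sum_{n\ge1}(Ce^K)^{13Jn}\exp(-k^{1/5}n/8).$$
Since $e^K\le Ck^8$ and $J$ depends only on $\e$, this is at most $\frac12\exp(-k^{1/6})$ for $k$ large. The zero-one law completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
A defective vertex lies within distance $2R$ of $o$ with probability at most $D^{2R+1}e^{-R^6}=o(1/D)$. If an exceptional edge has its mark in $(j,j+1]$, one of its endpoints satisfies $\bar y>j/2$. Hence Proposition \ref{pr:local}(3) and Lemma \ref{lem:joint}(1) bound the expected number of exceptional edges at $o$ by
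$$o(1)+\sum_{j\ge K}4e^{j+1}\exp(-e^{j/4})\le C.$$
The expected $G_+$-degree is at most $2e^K$, so (1) follows from Proposition \ref{pr:local}(3).

If $o$ is not good, there is a contour as above with the single cause $c^+(o)=c^-(o)$. Step 2 therefore gives $\P(o\text{ is not good})\le\exp(-k^{1/6})$. By Proposition \ref{pr:local}(3), (4) and Cauchy--Schwarz,
$$\E|(\EE\triangle B)\cap E_o|\le\e k+C+Ce^K\exp(-k^{1/6}/2)\le2\e k$$
for $k$ large. As $\e$ is arbitrary, this proves (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:joint}]
We use the following case of Finner's inequality \cite{Fin}. If events $A_u$ are determined by independent variables, and each variable is used by at most two events, then $\P(\bigcap_uA_u)\le\prod_u\P(A_u)^{1/2}$.

For (1), condition also on the set of edges with mark at most $-2$. This determines the plain vertices. The other marks remain independent, and each is at most $j_u/2-3$ with probability at least $ce^{j_u/2}/D$. If $u$ has at least $D/2$ plain neighbors, a Chernoff bound shows that $\bar y_u>j_u/2$ has probability at most $\exp(k-ce^{j_u/2})$. Because $k\le e^{j_u/8}$, this is at most $\exp(-2e^{j_u/4})$ if $K_0$ is large enough. Now apply Finner's inequality.

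For (2), it is enough to show that each $u\in U$ is unbalanced with $\Q$-probability at most $\exp(-k^{1/5})$. The probability of a mark at most $-k^{1/4}$ is at most $2(1+\sqrt k)\exp(-k^{1/4})$. The edges of $\TT$ change each count at $u$ by at most $\sqrt k$. For the other edges, apply Bernstein's inequality at the $O(k/\delta)$ relevant values of $x$ with $e^x$ an integer, and use monotonicity in between. The condition on $|\nu_u(x)-e^x|$ then fails with probability at most $C(k/\delta)\exp(-c\delta k^{1/3})$. The condition on the two signs fails with probability at most $2e^{-ck}$.
\end{proof}

\section{Proof of Proposition \ref{pr:local}}\label{sec:local}

In this section $c,C$ may depend on $\a$ and $k$. We write $\eta$ for a deterministic quantity that decays faster than every power of $\log D$. Its value may change from line to line.

We begin with the embedding. Let $\chi_{e,j}$ be iid exponential variables of mean $1$, and put
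$$\zeta_{e,n}:=\sum_{1\le j<n}\chi_{e,j}j^{-\a},\qquad N_e(s):=\sup\{n\ge1\colon\zeta_{e,n}\le s\},$$
with $N_e(s):=1$ for $s<0$. Thus $N_e$ is a birth process with rates $n^\a$. Each edge has a clock $\theta_e$, initially $0$, and its weight at the end of a round will be $N_e(\theta_e)$.

In round $t+1$, write $w_e:=W_e(t)^\a$, and let $Z_j(A)$ be the $j$-th elementary symmetric polynomial in $(w_e)_{e\in A}$. Fix a proper coloring of the lattice with finitely many colors, and treat the color classes one after the other. When its turn comes, a vertex $v$ runs $k$ successive \emph{races}. In race $i$, let $A\subseteq E_v$ consist of the edges that did not win one of the preceding $i-1$ races, and put $j:=k-i$. The clock of each $e\in A$ runs at speed
\begin{equation}\label{eq:speed}
\frac{Z_j(A\setminus\{e\})}{Z_j(A)}\cdot\frac{w_e}{N_e(\theta_e)^\a}\le1
\end{equation}
until one of the processes $N_e(\theta_e)$ jumps. That edge wins the race, and the $k$ winners form $\sigma_v$.

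By lack of memory, $e$ jumps at rate $w_eZ_j(A\setminus\{e\})/Z_j(A)$. The total rate is
\begin{equation}\label{eq:rate}
(j+1)Z_{j+1}(A)/Z_j(A)\ge|A|-j=D-k+1,
\end{equation}
where we used $w_e\ge1$. The winning probabilities telescope, so a given ordered $k$-tuple wins with probability $w_{e_1}\cdots w_{e_k}/(k!\,Z_k(E_v))$. We have thus constructed the reinforced process. The rates do not depend on the earlier color classes. Hence, given the previous rounds, the winners and durations at different vertices are independent.

Let $\tau_v(t)$ be the total duration of the races at $v$ in the first $t$ rounds. Put
$$M:=\big\lceil\exp\sqrt{\log D}\,\big\rceil,\qquad\hat N_e:=N_e\wedge M.$$
An edge is \emph{heavy} at time $t$ if $W_e(t)\ge M$, and \emph{light} otherwise. Let $h_v(t)$ be the number of heavy edges at $v$, and define
$$r_v(t):=(k-h_v(t))_+,\qquad S_v(t):=\sum_{e\in E_v\text{ light}}W_e(t)^\a,\qquad I_v(t):=\sum_{0\le s<t}\frac{r_v(s)}{S_v(s)},$$
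with $0/0=0$. Note that $S_v\ge D-k$ whenever $r_v>0$.

The proof rests on three lemmas. The first holds for all times, whatever happens at the other vertices.

\begin{lemma}[Local times]\label{lem:time}
There is a random set of \emph{regular} vertices, which misses any given finite set $U$ with probability at most $(3e^{-\sqrt M})^{|U|}$, such that the following holds for all $t$.
\begin{enumerate}
\item If $v$ is regular, then $|\tau_v(t)-I_v(t)|\le\eta(1+\tau_v(t))$ and $\tau_v(t+1)-\tau_v(t)\le CD^{-1/3}(1+\tau_v(t))$.
\item Every edge $e=uv$ satisfies $W_e(t)\wedge M\le\hat N_e(\tau_u(t)+\tau_v(t))$.
\item If $u,v$ are regular, $t_u,t_v\le t$ and $\tau_u(t_u),\tau_v(t_v)\le1$, then $e=uv$ satisfies
$$W_e(t)\wedge M\ge\hat N_e(\tau_u(t_u)+\tau_v(t_v)-\eta).$$
\end{enumerate}
\end{lemma}

An edge becomes heavy when its clock reaches $\xi_e:=\zeta_{e,M}$. Define $s_*$ by $\P(\xi_e\le s_*)=1/D$.

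\begin{lemma}[Time to become heavy]\label{lem:marks}
We have $s_*\asymp(\log D)^{1-\a}$. There is $\beta\asymp(\log D)^\a$ such that the marks $x_e:=\beta(\xi_e-s_*)$ satisfy Proposition \ref{pr:local}(1). Moreover, $\E\hat N_e(2s_*)^{2\a}\le C$, and $g(s):=\E\hat N_e(s)^\a$ is $C$-Lipschitz on $(-\infty,2s_*]$.
\end{lemma}

Call an edge \emph{early} if $x_e\le-b$. A vertex $v$ is \emph{typical} if
\begin{enumerate}
\item[(T1)] $\big|\sum_{e\in E_v}\hat N_e(s)^p-D\,\E\hat N_e(s)^p\big|\le D^{3/4}$ for all $s$ and for $p\in\{\a,2\a\}$;
\item[(T2)] at most $e^{-b/2}D$ neighbors of $v$ have an early edge;
\item[(T3)] $v$ has at least $D/2$ plain neighbors, and $\bar y_v\le b$.
\end{enumerate}
A vertex is \emph{defective} unless it is both regular and typical. It is \emph{clean} if no defective vertex lies within distance $R$. We rescale the local times as
$$y_v(t):=\beta(\tau_v(t)-s_*/2).$$

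\begin{lemma}[Synchronization]\label{lem:sync}
There are deterministic times $t(z)$, nondecreasing in $z\in[-b/2,b/2]$, with the following property. Write $y_v[z]:=y_v(t(z))$ and $h_v[z]:=h_v(t(z))$. Uniformly in $z$, every clean vertex satisfies $y_v[z]\le z+o(1)$. If it has no early edge, then
$$y_v[z]=z-\int_{-b/2}^z\frac{h_v[w]\wedge k}{k}\,dw+o(1).$$
\end{lemma}

We now derive the proposition, and prove the lemmas in the subsections that follow.

\begin{proof}[Proof of Proposition \ref{pr:local}]
Part (1) is contained in Lemma \ref{lem:marks}.

\emph{Part (2).} Write $\hat N_e(s)^p=1+\sum_{n=2}^M(n^p-(n-1)^p)\mathbf 1\{\zeta_{e,n}\le s\}$. Applying the Dvoretzky--Kiefer--Wolfowitz inequality for each $n$, with deviation $D^{3/5}$ in the count, shows that (T1) fails with probability at most $2M\exp(-2D^{1/5})$.

At most $D^2$ edges meet the neighbors of $v$, and each meets at most two of them. By Chernoff bounds, (T2) fails with probability at most $\exp(-cDe^{-b/2})$, and the first half of (T3) with probability at most $e^{-cD}$, since $2e^{-2}<1/2$. Lemma \ref{lem:joint}(1) bounds the remaining failure probability in (T3) by $\exp(-e^{b/2})$.

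So a vertex is atypical with probability at most $e^{-R^7}$. These events are independent for the vertices of $U$. If all of $U$ is defective, then half of it is atypical or half of it is irregular. This has probability at most $2^{|U|+1}\exp(-R^7|U|/2)$, which proves (2).

\emph{Two consequences of Lemma \ref{lem:time}.} For $e=uv$, at any time,
\begin{equation}\label{eq:heavy}
x_e\le y_u+y_v-o(1)\quad\Longrightarrow\quad e\text{ is heavy}\quad\Longrightarrow\quad x_e\le y_u+y_v.
\end{equation}
The first implication requires that $u,v$ are regular and $\tau_u,\tau_v\le1$. The second always holds.

Next, let $u$ and its neighbors be clean, and let $y_u[z]\le y\le b$. We claim that
\begin{equation}\label{eq:stop}
x_{uu'}\le y+y_{u'}[z]\ \text{ for $k$ neighbors $u'$}\qquad\Longrightarrow\qquad y_u(\infty)\le y+o(1).
\end{equation}
Consider the first time, if there is one, at which $y_u$ exceeds $y+\beta\eta$, with $\eta$ from Lemma \ref{lem:time}(3). This time is later than $t(z)$, and the overshoot is $o(1)$. The $k$ edges are then heavy, so $I_u$ is constant from that time on. By Lemma \ref{lem:time}(1), $y_u$ increases by only $o(1)$ afterwards. This proves \eqref{eq:stop}.

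\emph{Part (3).} The first assertion is (T3). For the second, all vertices within distance $R$ of $v$ are clean. Let $u'$ be a plain vertex within distance $2$ of $v$. Up to time $t(-2)$, a heavy edge at $u'$ would have mark at most $-4+o(1)$. There is no such edge, so $y_{u'}[-2]=-2+o(1)$. Apply \eqref{eq:stop} with $z=-2$ and $y=\bar y_u-1/2$. This gives $y_u(\infty)\le\bar y_u$ for $u=v$ and for all neighbors $u$ of $v$. An open edge is eventually heavy, so (3) follows from \eqref{eq:heavy}.

\emph{Part (4).} Let $v$ be good. Put $\kappa:=\frac12\log k$, $z_-:=-k^{1/4}$ and $z_+:=\frac12\log(k/\delta)$. We compare the local times with
$$\psi(z):=-\tfrac12\log(e^{-2z}+1/k),$$
which satisfies $\psi'=1-e^{2\psi}/k$ and $\psi(z)\le z\wedge\kappa$. For $j\le J$ and $z\in[z_-,z_+]$, let $\Delta_j(z)$ be the maximum of $|y_u[z]-\psi(z)|$ over all $u$ within $G_+$-distance $j$ of $v$.

Such a vertex $u$ is balanced. It therefore has no early edge, and no heavy edge up to time $t(z_-)$. Thus $|y_u[z_-]-\psi(z_-)|\le1/k+o(1)$. At time $t(z)$, its heavy edges have marks at most $2z+1$, which is at most $K$ for $k$ large. This gives $|h_u[z]-e^{2\psi(z)}|\le k^{2/3}+e^{2z+1}$. If $j<J$, then \eqref{eq:heavy} gives the sharper bounds
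$$\nu_u\big(2\psi-2\Delta_{j+1}-o(1)\big)\le h_u[z]\le\nu_u\big((2\psi+2\Delta_{j+1})\wedge(2z+1)\big),$$
and hence $|h_u[z]-e^{2\psi(z)}|\le k^{2/3}+6e^{2z}\Delta_{j+1}(z)+o(1)$. Since $e^{2\psi}\le k$, both estimates remain true with $h_u\wedge k$ in place of $h_u$. For $k$ large, Lemma \ref{lem:sync} now yields $\Delta_J\le2/\delta$ and
$$\Delta_j(z)\le3k^{-1/12}+\int_{z_-}^z\frac{6e^{2w}}k\,\Delta_{j+1}(w)\,dw,\qquad j<J.$$
The kernel has mass at most $3/\delta$ on $[z_-,z_+]$. Iterating,
$$\Delta_2(z_+)\le3k^{-1/12}e^{3/\delta}+\frac2\delta\cdot\frac{(3/\delta)^{J-2}}{(J-2)!}\le\frac\delta2,$$
if we choose first $J=J(\e)$ and then $k$ large. As $\psi(z_+)\in[\kappa-\delta/2,\kappa]$, we obtain $|y_u[z_+]-\kappa|\le\delta$ within $G_+$-distance $2$ of $v$.

Each $u$ within $G_+$-distance $1$ of $v$ has at least $k$ edges with mark at most $\log k+\delta$. By \eqref{eq:stop} with $z=z_+$ and $y=\kappa+2\delta$, it satisfies $y_u(\infty)\le\kappa+3\delta$. Let $H$ be the set of edges at $v$ that ever become heavy. The proof of (3) shows that $H\subseteq G_+$. Hence \eqref{eq:heavy} gives
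$$\{e\in E_v\colon x_e\le\log k-3\delta\}\subseteq H\subseteq\{e\in E_v\colon x_e\le\log k+6\delta\}.$$
Since $v$ is balanced, $|H\triangle(B\cap E_v)|\le10\delta k$ and $|H|\le k+7\delta k$. The open edges at $v$ form a subset of $H$ with at least $k$ elements. Therefore $|(\EE\triangle B)\cap E_v|\le17\delta k\le\e k$.
\end{proof}

\subsection{Proof of the local time estimates -- Lemma \ref{lem:time}}

Fix a vertex $v$ and a round, and condition on the previous rounds. Write $Z_j:=Z_j(E_v)$ and $w_P:=\prod_{e\in P}w_e$, and drop $v$ and the time from $h,r,S$.

The first $i-1$ winners form a given set $P$ with probability $\binom k{i-1}^{-1}w_PZ_{k-i+1}(E_v\setminus P)/Z_k$. Divide by the rate \eqref{eq:rate} and use $\sum_Pw_PZ_{k-i}(E_v\setminus P)=\binom{k-1}{i-1}Z_{k-1}$. This shows that each race has mean duration $Z_{k-1}/(kZ_k)$. The total duration $T$ of the $k$ races therefore has mean
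$$\gamma:=Z_{k-1}/Z_k\le2k/D.$$

Let $F$ consist of the first $h\wedge k$ edges at $v$ to have become heavy, with ties broken in a fixed order. Put
$$Y:=\sum_{e\in F\cap\sigma_v}w_e^{-1},\qquad\bar Y:=\E Y=\sum_{e\in F}Z_{k-1}(E_v\setminus\{e\})/Z_k.$$
We claim that
\begin{equation}\label{eq:gamma}
r/S\le\gamma\le(1+\eta)\,r/S+\bar Y.
\end{equation}
The lower bound holds because $\sigma_v$ contains at least $r$ light edges, and $\P(e\in\sigma_v)\le w_e\gamma$. For the upper bound, split the $(k-1)$-sets in $Z_{k-1}$ according to whether they contain $F$. Those that do not contribute at most $\bar Y$ to $\gamma$. If $r=0$ there are no others. If $r>0$, let $\Lambda$ be the set of light edges at $v$. The sets containing $F$ then have total weight $w_FZ_{r-1}(\Lambda)$, while
$$rZ_k\ge rw_FZ_r(\Lambda)\ge(S-kM^\a)\,w_FZ_{r-1}(\Lambda).$$
This proves \eqref{eq:gamma}.

Given the ordered winners, $T$ is a sum of $k$ independent exponential variables whose means add up to some $\mu\le2k/D$. The conditional expectation of $\exp(\pm\sqrt D\,T)$ is thus at most $1\pm\sqrt D\mu+C\mu$. Averaging gives $\E\exp(\pm\sqrt D\,T)\le\exp(\pm\sqrt D\gamma+C\gamma)$. Also $2MY\le2kM^{1-\a}\le1$, so that $\E e^{-2MY}\le1-M\bar Y$.

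Let $\Gamma_v(t)$ be the sum of $\gamma$ over the first $t$ rounds. We have shown that
$$\exp\big(\pm\sqrt D(\tau_v(t)-\Gamma_v(t))-C\Gamma_v(t)\big)\qquad\text{and}\qquad\exp\Big(M\sum_{s\le t}(\bar Y_v(s)-2Y_v(s))\Big)$$
are supermartingales. Call $v$ \emph{regular} if none of the three ever exceeds $e^{\sqrt M}$. Choose one of them for each $v\in U$ and stop it when it exceeds this level. By conditional independence, the product of the stopped processes is a supermartingale. The maximal inequality and a union bound over the choices give the probability estimate.

The sets $F$ increase with time and have at most $k$ elements, and each selection raises the weight of an edge. Hence $\sum_sY_v(s)\le k\sum_{n\ge M}n^{-\a}$ deterministically. For regular $v$ it follows that
$$\sum_s\bar Y_v(s)\le CM^{1-\a}+M^{-1/2}\le\eta,\qquad|\tau_v(t)-\Gamma_v(t)|\le D^{-1/3}(1+\Gamma_v(t)).$$
Together with \eqref{eq:gamma} and $\gamma\le2k/D$, these bounds prove (1).

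Part (2) holds because all speeds are at most $1$. For (3), we may assume that $e$ is light at time $t$, so that it was selected in fewer than $M$ rounds. By (1), these rounds contribute at most $CMD^{-1/3}$ to $\tau_u(t_u)+\tau_v(t_v)$. In all other rounds $e$ takes part in every race at both endpoints. By \eqref{eq:speed}, its speed there is
$$1-w_eZ_{j-1}(A\setminus\{e\})/Z_j(A)\ge1-2kM^\a/D,$$
with $Z_{-1}:=0$; here we used $jZ_j(A)\ge(|A|-j+1)Z_{j-1}(A)$. So $\theta_e\ge\tau_u(t_u)+\tau_v(t_v)-\eta$, which proves (3).\qed

\subsection{Proof of the estimates for the birth process -- Lemma \ref{lem:marks}}

We drop the index $e$. For $m<M$, the event that $\chi_j\le(j/m)^\a$ for all $j\le m$ has probability at least $2^{-m}(m!/m^m)^\a\ge(2e^\a)^{-m}$. On it, the first $m$ terms of $\xi$ add up to at most $m^{1-\a}$. Independently, the other terms add up to at most $Cm^{1-\a}$ with probability at least $1/2$. Taking $m=\lfloor c\log D\rfloor$ gives $s_*\le C(\log D)^{1-\a}$.

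Define $\beta>0$ by $\sum_{n<M}(n^\a+\beta)^{-1}=s_*$. Since $s_*\to0$, we have $\beta\to\infty$. Markov's inequality gives
$$\frac1D\le e^{\beta s_*}\E e^{-\beta\xi}=\exp\Big(-\sum_{n<M}\Big[\log\Big(1+\frac\beta{n^\a}\Big)-\frac\beta{n^\a+\beta}\Big]\Big).$$
Each bracket is nonnegative, and at least $1/6$ if $n^\a\le\beta$. Hence $\beta\le C(\log D)^\a$. The definition of $\beta$ now gives $s_*\asymp\beta^{1/\a-1}$. Combined with the two upper bounds, this yields the asserted orders of $s_*$ and $\beta$.

Tilt the law of $\xi$ by $e^{-\beta\xi}$. Under the tilted law, $\xi$ is a sum of independent exponential variables with rates $n^\a+\beta$. Its mean is $s_*$, and its variance $\varsigma^2$ satisfies $\beta^2\varsigma^2\asymp\ell:=\lfloor\beta^{1/\a}\rfloor\asymp\log D$. Lyapunov's central limit theorem applies to $(\xi-s_*)/\varsigma$. The characteristic function of this variable has modulus at most $(1+cu^2/\ell)^{-\ell/2}\le(1+cu^2/2)^{-1}$. By Fourier inversion, its density converges uniformly to the standard Gaussian density.

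Now undo the tilt and use $b=o(\beta\varsigma)$. The density of $\beta(\xi-s_*)$ is proportional to $e^xf(x)$, where $f\le2$ everywhere and $f=1+o(1)$ on $[-4b,4b]$. Integrating and using $\P(\xi\le s_*)=1/D$ proves Proposition \ref{pr:local}(1).

Finally, if $n\le c\log D$ with $c$ small, then $2s_*n^\a\le n/2$. For such $n$,
$$\P(N(2s_*)\ge n)\le e^{2s_*n^\a}\prod_{j<n}(1+n^\a/j^\a)^{-1}\le2e^{-n/6}.$$
For larger $n$ this probability is at most $D^{-c}$, by monotonicity. Since $M=D^{o(1)}$, we get $\E\hat N(2s_*)^{2\a}\le C$. The forward equation gives $0\le g'(s)\le2^\a\E\hat N(s)^{2\a}$, and hence the Lipschitz bound.\qed

\subsection{Proof of synchronization -- Lemma \ref{lem:sync}}

Define $\phi(0):=0$ and
$$\phi(t+1):=\phi(t)+\frac k{D\,g(2\phi(t))}.$$
Let $t_0$ be the last time at which $2\phi(t_0)\le s_*-b/\beta$, and put $t(z):=t_0+\lfloor(z+b/2)D/(k\beta)\rfloor$. We have $b/\beta=o(s_*)$, and $g=1+O(s_*)$ on $[0,2s_*]$. Therefore $kt(b/2)/D\le(1/2+o(1))s_*$. Since $I_u(t)\le kt/(D-k)$, every regular vertex has $\tau_u\le s_*$ up to time $t(b/2)$.

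Let $v$ be clean. For $j\le R$, let $a_j^+$ be the maximum of $(\tau_u(t)-\phi(t))_+$ over $t\le t_0$ and over $u$ within distance $j$ of $v$. Define $a_j^-$ in the same way from $(\phi(t)-\tau_u(t))_+$, using only vertices without an early edge; an empty maximum is $0$. Both quantities are at most $s_*$. We claim that, for $j<R$,
\begin{equation}\label{eq:rec}
a_j^+\le Cs_*a_{j+1}^-+\eta,\qquad a_j^-\le2a_{j+1}^++\eta.
\end{equation}

Let $u$ be within distance $j$ of $v$. For the first inequality, consider a time $t<t_0$ with $I_u(t)\ge\phi(t)$ and $r_u(t)>0$. Put $s:=2\phi(t)-a_{j+1}^--\eta$. By Lemma \ref{lem:time}, each edge $e$ from $u$ to a neighbor without early edges has $W_e(t)\wedge M\ge\hat N_e(s)$. By (T1), (T2) and Cauchy--Schwarz, the other edges contribute at most $Ce^{-b/4}D$ to $\sum_{e\in E_u}\hat N_e(s)^\a$. The heavy edges contribute at most $kM^\a$. Therefore
$$S_u(t)\ge D\big(g(2\phi(t))-Ca_{j+1}^--\eta\big).$$
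So whenever $I_u-\phi$ is nonnegative, its next increment is at most $C(a_{j+1}^-+\eta)/D$. All its increments are at most $2k/D$, and $t_0\le Cs_*D$. This proves the first inequality.

For the second, suppose that $u$ has no early edge. As long as $\phi(t)+a_{j+1}^+\le\phi(t_0)$, the clocks of its edges are at most $s_*-b/\beta$, so none of these edges is heavy. At such times $r_u(t)=k$, and (T1) and Lemma \ref{lem:time}(2) give
$$S_u(t)\le D\big(g(2\phi(t))+Ca_{j+1}^++\eta\big).$$
Over this period, $\phi-I_u$ grows by at most $Cs_*a_{j+1}^++\eta$. In the remaining time up to $t_0$, $\phi$ increases by at most $a_{j+1}^+$. This proves \eqref{eq:rec}.

Since $s_*\to0$, \eqref{eq:rec} implies $a_j^+\le\frac12a_{j+2}^++\eta$. Iterating from distance $R$ gives $a_1^+\le\eta$, and then $a_0^\pm\le\eta$. Thus $y_v(t_0)\le-b/2+o(1)$, and $y_v(t_0)=-b/2+o(1)$ if $v$ has no early edge.

Between $t_0$ and $t(b/2)$, whenever $r_v>0$, we have $D-k\le S_v\le Dg(2s_*)+D^{3/4}$. Hence $S_v=D(1+O(s_*))$, and Lemma \ref{lem:time}(1) yields
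$$y_v[z]-y_v(t_0)=\int_{-b/2}^z\Big(1-\frac{h_v[w]\wedge k}k\Big)dw+O(bs_*)+o(1).$$
Since $bs_*\to0$, the lemma follows.\qed

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}

This section does not use the notation of Sections \ref{sec:perc} and \ref{sec:local}. Constants may depend on $k$ but not on $L$. Until the proof of the theorem we take $\a=\infty$.

Following \cite[Section 3]{AHH}, call an edge \emph{blue}, \emph{grey} or \emph{red} at time $t$ if its weight is greater than, equal to or less than $t+1$. By induction, each vertex has at most $k$ blue edges and at least $k$ non-red edges. Indeed, such a vertex selects all its blue edges, no red edge, and a uniform subset of its grey edges of the required size. After the round, the edges it selected are not red and its other edges are not blue. In particular, blue and red edges keep their color.

A vertex is \emph{full} if it has $k$ blue edges, \emph{lean} if it has exactly $k$ non-red edges, and \emph{active} if it is neither. From now on these terms refer to a fixed time $n\ge2$. Let $F$ consist of the blue edges and the non-red edges at lean vertices. Then $F\subseteq\EE$.

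Declare each vertex \emph{reserved} with probability $\rho$, independently of everything else. Obtain $F_0$ from $F$ by deleting all edges at active or reserved vertices. Given integers $N$ and $m$, a \emph{port} is a full unreserved vertex $v$ whose component in the restriction of $F_0$ to $v+[-NL,NL]^2$ has at least $m$ vertices.

The \emph{targets} of $v$ are the $k$ neighbors that it selects in round $1$. A \emph{connector} is a reserved vertex whose targets are all full and unreserved, and none of whose edges is selected by a neighbor in the first $n$ rounds. A connector is lean, so $F$ joins it to its targets.

\begin{lemma}[Density of ports and connectors]\label{lem:dens}
There are $n,\rho,N$ and $c_1>0$ such that the following holds for every fixed $m$. With probability tending to $1$ as $L\to\infty$, a given square of side $\lfloor L/2\rfloor$ contains at least $c_1L^2$ ports and at least $c_1L^2$ connectors.
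\end{lemma}

Let $\mathcal G$ be the $\sigma$-field generated by the set of reserved vertices, the set of connectors, and the selections of all non-connectors in the first $n$ rounds.

\begin{lemma}[Resampling a connector]\label{lem:res}
The graph $F_0$ and the set of ports are $\mathcal G$-measurable. Condition on $\mathcal G$ and on the targets of all connectors but one. The law of the target set of the remaining connector is then at least $(k+1)^{-kn}$ times the uniform law on $k$-sets of its full unreserved neighbors.
\end{lemma}

We first show how these lemmas imply the theorem.

\begin{proof}[Proof of Theorem \ref{thm:two}; $\a=\infty$]
Tile $\Z^2$ by squares of side $\lfloor L/2\rfloor$. Any two vertices in equal or adjacent squares are neighbors. Group the ports of a square $Q$ into classes according to their components in the restriction of $F_0$ to $Q+[-NL,NL]^2$. There are at most $CN^2L^2/m$ classes. Call a union of classes \emph{large} if it contains at least a quarter of the ports of $Q$.

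Say that $Q$ is \emph{linked} if $Q$ and the adjacent squares satisfy the bounds of Lemma \ref{lem:dens}, and the following holds. Whenever $S\subseteq Q$ and $S'\subseteq Q'$ are disjoint large sets, with $Q'$ equal or adjacent to $Q$, some connector in $Q$ has a target in each of them.

Condition on $\mathcal G$ and assume the bounds of Lemma \ref{lem:dens}. By Lemma \ref{lem:res}, each connector in $Q$ joins a given pair $S,S'$ with probability at least $(k+1)^{-kn}|S||S'|/D^2$, whatever the other connectors do. They all fail with probability at most $\exp(-c_2L^2)$, where $c_2$ does not depend on $m$. There are at most $5\cdot4^{CN^2L^2/m}$ pairs. For $m$ large and fixed, $Q$ is therefore linked with probability tending to $1$ as $L\to\infty$.

In a linked square, one component of $F$ contains more than half of the ports. Otherwise the ports could be split into two large sets that $F$ does not join. For adjacent linked squares these components coincide. The linked squares form a dependent site percolation whose range of dependence is bounded in $L$. By \cite{LSS}, a site percolation of fixed range whose marginals tend to $1$ dominates Bernoulli site percolation with a parameter tending to $1$. So the linked squares percolate for large $L$, and hence so does $F$.
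\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}; $\a<\infty$]
Fix a large $L$, and put $\delta:=1/(10k)$ and $t_1:=10k(n+1)D$. Generate the process with $\a=\infty$ from iid tie-breaking variables. Couple each selection of the finite-$\a$ process maximally with the selection that the rule for $\a=\infty$ would make from the same weights and these variables, independently over vertices.

A vertex makes an \emph{error} if it selects an edge $f$ and omits an edge $e$ with $W_e\ge(1+\delta)W_f$. Call it \emph{faithful} if
\begin{enumerate}
\item its two coupled selections agree in each of the first $t_1$ rounds;
\item after time $t_1$, it never selects an edge of weight at most $n$;
\item for every $t$, it makes an error in at most $\delta t$ of the first $t$ rounds.
\end{enumerate}
Exchanging $e$ and $f$ shows that the probability of selecting $f$ and omitting $e$ is at most $(W_f/W_e)^\a$. Also, the $k$-th largest weight at a vertex at time $t$ is at least $t/D$. So in round $t+1$, a violation of (1), a violation of (2) and an error have conditional probabilities at most
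$$D^2\big(1+1/(2t_1)\big)^{-\a},\qquad D^2(nD/t)^\a,\qquad D^2(1+\delta)^{-\a},$$
respectively. These bounds are deterministic. The vertices violating any one of the three conditions are therefore dominated by a Bernoulli site percolation whose parameter tends to $0$ as $\a\to\infty$.

Let $e\in F$, and suppose that all vertices within distance $t_1+2$ of $e$ are faithful. We show that $e$ is open. The two processes agree up to time $t_1$ on all edges at its endpoints. If $e$ has a lean endpoint, then by (2) the red edges at that endpoint are never selected again, so $e$ is open.

Otherwise $e$ is blue. We claim that for $t\ge t_1$, each endpoint omits $e$ in at most $2\delta t$ of the first $t$ rounds. This holds at $t_1$, since there are at most $n\le\delta t_1$ omissions until then. If it holds at time $t$, then $W_e(t)\ge(2-4\delta)t$. Any $k$ other edges at one endpoint have total weight at most $k+kt+(k-1+2\delta)t$, so one of them has weight at most $(2-8\delta)t$. Omitting $e$ in the next round is thus an error. By (3), the number of omissions stays at most $n+\delta(t+1)\le2\delta(t+1)$. The claim follows, and $e$ is open.

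Call a square \emph{spoiled} if an unfaithful vertex lies within distance $t_1+N+5$ of it. Along a path of linked unspoiled squares, all the connections used for $\a=\infty$ are open. A square can fail by not being linked, or by being spoiled through one of the three conditions. By \cite{LSS}, each of these four sets of squares is dominated by Bernoulli percolation with an arbitrarily small parameter $p$, if first $L$ and then $\a$ is large. Any $j$ given squares thus all fail with probability at most $(4p^{1/4})^j$. A Peierls argument gives an infinite path of linked unspoiled squares.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{lem:dens}]
Let $G_1\supseteq F$ be the graph of edges selected in round $1$. Any $j$ given edges lie in $G_1$ with probability at most $(2k/D)^j$. Counting trees gives two consequences. First, the size of a $G_1$-ball of fixed radius has all moments bounded uniformly in $L$. Second, for fixed $m$, a vertex lies in a connected subgraph of $G_1$ with a cycle and fewer than $m$ vertices with probability $O(1/D)$.

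Consider a vertex of $G_1$-degree at most $j$. While it is active, it selects a given grey edge with probability in $[1/j,1-1/j]$. That edge then ceases to be grey with probability at least $1/j$, whatever the other endpoint does. So the probability of being active at time $n$ tends to $0$ as $n\to\infty$, uniformly in $L$.

The numbers of neighbors selecting finitely many given vertices in round $1$ are asymptotically independent and Poisson with mean $k$. Hence, with probability at least some $c>0$, a given vertex is selected by $k+1$ neighbors that nobody selects. These neighbors are lean, so the vertex has $F$-degree at least $k+1$. Every vertex that is not active has $F$-degree at least $k$. By translation invariance and Cauchy--Schwarz, we can fix $n$ large and $\rho$ small so that the mean $F_0$-degree is at least $k+c/2$. Then fix $N$ so that the restriction of $F_0$ to a box of side $NL$ has expected average degree at least $k+c/3$.

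In this restriction, sum the quantity $\deg-k$ over each component. The sum is negative on a tree, because $k\ge2$. Components with a cycle and fewer than $m$ vertices contribute $o(1)$ per vertex in expectation. In the remaining components, a vertex of degree greater than $k$ is neither active, reserved nor lean, and so it is a port. Thus $\E[\deg_{G_1}(o);\,o\text{ is a port}]\ge c/4$ for large $L$. By Cauchy--Schwarz, the probability of being a port is bounded below by a constant independent of $m$.

The probability of being a connector is also bounded below. It suffices that $v$ is reserved, that nobody selects it in round $1$, and that the following holds for each target. The target is unreserved, it is selected in round $1$ by exactly $k$ further vertices that nobody selects, and it selects these $k$ edges in round $2$. The probability of this event has a positive limit.

Whether a vertex is a port or a connector is determined by a $G_1$-ball of bounded radius, together with the random variables at its vertices. Resampling the variables at one vertex therefore changes either count by an amount with bounded second moment. Only $O(L^2)$ vertices affect a given square. By the Efron--Stein inequality both counts have variance $O(L^2)$, and Chebyshev's inequality finishes the proof.
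\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
The $\sigma$-field $\mathcal G$ determines the colors of all edges that do not meet a connector. An edge at a connector is never blue up to time $n$, so $\mathcal G$ determines the full vertices. An unreserved vertex that is not full is the target of no connector, so the colors of all its edges are known. Finally, the non-red edges at a vertex that is both lean and full are blue. Hence $\mathcal G$ determines $F_0$ and the ports.

Fix a connector $v$ and the selections of all other vertices in the first $n$ rounds. Replacing its targets by any $k$ full unreserved neighbors is compatible with these selections and preserves the set of connectors. The probability of a history is the product of the probabilities of the individual selections, and only the factors at neighbors of $v$ can change.

Suppose that in some round $t\in\{2,\dots,n\}$ a neighbor $u$ selects $j$ grey edges, and has $g\ge j$ grey edges other than $uv$. Making $u$ a target gives it one more grey edge. This multiplies the probability of its selection by
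$$\binom gj\Big/\binom{g+1}j=1-\frac j{g+1}\in\Big[\frac1{k+1},1\Big].$$
There are $k$ targets and fewer than $n$ such rounds. So the conditional probabilities of any two admissible target sets differ by a factor of at most $(k+1)^{kn}$.
\end{proof}

\end{document}
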